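\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Near-optimal flux ramps for optical solenoids and speed limits for quantized charge pumping along tailored paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An optical solenoid pumps charge through a Chern insulator along a freely chosen path. We determine how much time this takes at a prescribed accuracy $\epsilon$. For noninteracting fermions with gap $\Delta$, we construct a flux ramp of duration $\tau\simeq(4\hbar/\pi\Delta)\ln(1/\epsilon)\ln\ln(1/\epsilon)$. We prove that it transports a charge equal to the Chern number, with error and noise of order $\epsilon$ up to logarithmic factors, however long the path. No monotonic ramp designed from the gap alone is asymptotically more than twice as fast, so that the double logarithm is unavoidable. In the Harper-Hofstadter model, moreover, no protocol confined to a strip can pump charge without exciting the insulator on the way, even with arbitrarily strong on-site driving.
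\end{abstract}

\maketitle

\paragraph{Introduction.}
When a flux quantum is threaded through an integer quantum Hall state, a whole number of particles is displaced \cite{Laughlin}. This argument presupposes an infinitely slow process, whereas a quantum-gas experiment has little time at its disposal. Here we work out how the time needed depends on the accuracy demanded.

Wang, \"Unal, and Eckardt proposed to create local fluxes in an optical lattice by Floquet engineering \cite{WUE}. In simulations of a linear flux ramp, they found that approximately one particle moves along the string of bonds that carry the additional Peierls phase. Numerical studies of fractional Chern insulators followed \cite{Raciunas,WDE}. Meanwhile, schemes for programming individual Peierls phases have been devised \cite{Kum,Deters}, and programmable fluxes have been realized in momentum-space lattices \cite{HWang}.

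Less is known about the accuracy of such a pump. The charge bound to a local flux is understood rigorously through spectral flow and quasi-adiabatic continuation \cite{DeNittis,Kapustin}. For the actual time evolution, corrections to Laughlin's pump vanish faster than any power of the ramp time $\tau$, even with interactions, provided that the ramp is smooth and the gap stays open \cite{KleinSeiler,BDFL}. Exponential adiabatic estimates apply to analytic ramps, which last forever \cite{JoyePfister,Jaksic}. For finite durations one has stretched exponentials \cite{Nenciu,Elgart} and, in a recent two-level protocol, errors $\exp(-c\tau/\ln^q\tau)$ for any $q>1$ \cite{Schmidhuber}. In the other direction, a recent speed limit for pumps does not grow with the accuracy \cite{OT}, and one-dimensional pumps even admit exact shortcuts \cite{Malikis,Chiel}.

In this paper, we prove that pumping along tailored paths is quantized with an error $\exp(-c\tau/\ln\tau)$, although the gap closes at the solenoids. The ramp is explicit, and disorder is allowed. We then show that this law is optimal for ramps designed from the gap alone, and we fix its constant within a factor of two. Finally, we rule out exact shortcuts for all controls that are confined to a strip and have bounded tunneling.

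\paragraph{Shaping the flux ramp.}
We consider noninteracting spinless fermions on a square lattice with sites $\ell=(m,n)$, and set $\hbar=1$. The single-particle Hamiltonian $H$ consists of bounded on-site energies and nearest-neighbor tunneling of modulus at most $J$. Initially, all states below a gap of width $\Delta$ are occupied. Their projector is $P$, and $Q=1-P$.

A path $\gamma$ of length $d$ joins two plaquettes. We assume that it can be continued by auxiliary curves $\gamma'$ to the boundary $\partial\Omega=\gamma\cup\gamma'$ of a region $\Omega$ that differs from the half-plane $m>0$ in finitely many sites. Let $\chi$ project onto $\Omega$. Tunneling across $\gamma$ into $\Omega$ acquires a phase $\theta(t)$, which rises from $0$ at $t=-\tau/2$ to $2\pi$ at $t=\tau/2$. This is the ideal solenoid Hamiltonian of Ref.~\cite{WUE}, with fluxes $\pm\theta$ at the two ends. In terms of its propagator $U$ and $W=Ue^{iH\tau}$, we define
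\begin{equation}
D=WPW^\dagger-P,\qquad \rho_\ell=\langle\ell|D^2|\ell\rangle .
\label{D}
\end{equation}
The final state is $P'=P+D$. Since $D^2=QP'Q+P(1-P')P$, the quantity $\rho_\ell$ is the density of quasiparticles plus that of quasiholes.

Let us first put the phase on all of $\partial\Omega$. The Hamiltonian of this infinite string is $e^{i\theta\chi}He^{-i\theta\chi}$. As $e^{2\pi i\chi}=1$, its propagator over the whole ramp equals that of $H+f(t)\chi$, with $f=\dot\theta$. We write $D_\infty$ for the corresponding operator (\ref{D}) and rate a ramp by
\begin{equation}
\epsilon[\theta]=\sup\|D_\infty\| ,
\label{eps}
\end{equation}
where the supremum runs over all $\Omega$ and all $H$ with gap at least $\Delta$, with $J$ arbitrary. This is the accuracy that can be guaranteed when only the gap is known.

Our ramp is built from the pulse
\begin{equation}
f_0(t)=\frac{2\pi}{\mathcal N s}\,
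\frac{\exp[-\frac{1}{10}\cosh(t/s)]}{1+\cosh(t/s)},
\qquad s=\frac{2L}{\pi\Delta},
\label{pulse}
\end{equation}
where $L\ge1$ sets the accuracy. The constant $\mathcal N=[K_1(0.1)-K_0(0.1)]/5\approx1.485$, with modified Bessel functions $K_j$, normalizes the area to $2\pi$. Such double-exponential tails are borrowed from numerical quadrature, where they have a related optimality property \cite{DE}. We obtain $f$ by cutting $f_0$ off at $|t|=\tau/2$ and rescaling it to area $2\pi$. This achieves
\begin{equation}
\epsilon[\theta]\le800\,e^{-L}\quad\text{for}\quad
\tau=\frac{4L}{\pi\Delta}\arcosh(10L).
\label{upper}
\end{equation}

To derive Eq.~(\ref{upper}), we continue to complex times, as is customary for analytic ramps \cite{JoyePfister,Jaksic}. With $\chi(t)=e^{iHt}\chi e^{-iHt}$, let
\begin{equation}
S(z)=\mathcal T\exp\Big\{-i\int_{-\infty}^\infty\! dt\,f_0(t+z)\big[\chi(t)-\tfrac12\big]\Big\}.
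\end{equation}
Put $y_0=\pi s/2=L/\Delta$. For $|y|\le y_0$, the exponential in $f_0(t+iy)$ has modulus at most one, and the denominator has modulus $\cosh(t/s)+\cos(y/s)$. Hence $|f_0(t+iy)|\le2\pi/[\mathcal Ns\cosh(t/s)]$. By its Dyson series, $S(z)$ is analytic for $|\mathrm{Im}\,z|<y_0$, continuous up to the boundary, and bounded by $e^{\pi^2/\mathcal N}$. The identity $S(z)=e^{-iHz}S(0)e^{iHz}$ holds for real $z$, and therefore throughout the strip. It gives
\begin{equation}
\|QS(0)P\|=\|Qe^{-y_0H}S(iy_0)e^{y_0H}P\|\le e^{\pi^2/\mathcal N-L}.
\end{equation}
The choice $z=-iy_0$ yields the same bound for $PS(0)Q$.

The cutoff removes a fraction $p\le2e^{-L}/\mathcal N$ of the pulse area. Replacing $f_0$ by $f$ thus changes $S(0)$ by at most $\frac12\int|f-f_0|\,dt=2\pi p$. The resulting unitary equals $W$ for the infinite string, up to a phase and a conjugation with $e^{iH\tau/2}$. Since $\|D_\infty\|$ is the larger of the norms of its two off-diagonal blocks, and $e^{\pi^2/\mathcal N}+4\pi/\mathcal N<800$, Eq.~(\ref{upper}) follows.

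We will also need the operator $W_\alpha$ that belongs to $H+\alpha f(t)\chi$. It is entire in $\alpha$, and the same argument bounds $\|[P,W_\alpha]\|$ by a constant times $e^{-L}$ for complex $|\alpha|\le2$. Cauchy's estimate then gives
\begin{equation}
\|[P,W_\alpha]\|+\|[P,\partial_\alpha W_\alpha]\|\le c\,e^{-L},\qquad0\le\alpha\le1.
\label{alpha}
\end{equation}
Here and below, $c$ denotes positive constants whose value may change from line to line.

\paragraph{Quantized pumping along tailored paths.}
We now return to the finite path and apply the ramp (\ref{pulse}). Let $R=v\tau$ be a light-cone radius, with $v$ specified below. To count the pumped charge, we take a region $A$ that differs from the half-plane $n>0$ in finitely many sites, and use the same letter for its projector. Its boundary shall stay farther than $2R$ from $\gamma'$, so that it cuts the path well away from both solenoids. The cut shall also be transversal: for every $r\ge1$, at most $c_0r^2$ sites lie within distance $r$ of both $\partial A$ and $\partial\Omega$. The Chern number, with its sign fixed by the orientation of the cut, is given by the Kubo formula
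\begin{equation}
C=2\pi i\Tr P\big[[P,\chi],[P,A]\big],
\label{Kubo}
\end{equation}
which is unaffected by finite changes of the two regions \cite{ASS,Kitaev}.

We will show that
\begin{equation}
\rho_\ell\le c\,e^{-2L}
\label{clean}
\end{equation}
at every site outside the end zones, which consist of the sites within distance $R$ of both $\gamma$ and $\gamma'$. The number of particles gained by $A$, $N_A=\Tr(AD)$, obeys
\begin{equation}
|N_A-C|\le c\,R^2e^{-L}.
\label{quant}
\end{equation}
The transport is also nearly noiseless. The number of quasiparticles minus quasiholes in $A$, whose single-particle operator is $\bar A=PAP+QAQ$, has mean $C$ and standard deviation zero to the same accuracy. The constants depend only on $\|H\|/\Delta$ and $c_0$, and not on $d$.

The first ingredient is locality. Expand a propagator over a time at most $\tau$ in powers of the tunneling, treating the on-site terms exactly. The terms of order less than $r$ involve fewer than $r$ hops, and the remainder has norm at most $(4J\tau)^r/r!$. The matrix elements of $P$ decay exponentially because of the gap \cite{CT}. Now let $O$ be a product of a bounded number of such propagators, diagonal projectors, and factors $P$, or a linear combination of these products with bounded total weight. Truncating each factor shows that there are $v,\kappa>0$ with the following property. For $r\ge R=v\tau$, changing the string, $\chi$, or $A$ at distances beyond $r$ from $\ell$ changes $O|\ell\rangle$ by at most $ce^{-\kappa r}$. As $\Delta\tau\ge L$, we can choose $v$ independent of $L$ such that $\kappa R\ge L$ and $R\ge1$.

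This proves Eq.~(\ref{clean}). Far from $\gamma$ we may remove the string, so that $D$ becomes zero. Far from $\gamma'$ we may complete it, so that $D$ becomes $D_\infty$.

Locality also controls traces. Call $O$ \emph{confined} if it vanishes identically in each of two cases: when $A$ is constant, and when the string is absent and $\chi$ is constant. Summing over sites and using transversality, we bound the trace norm of a confined operator by
\begin{equation}
\|O\|_1\le\sum_\ell\|O|\ell\rangle\|
\le cR^2\Big(\max_{\ell\in Z}\|O|\ell\rangle\|+e^{-L}\Big).
\label{trace}
\end{equation}
Here $Z$ contains the sites within distance $R$ of both $\partial A$ and $\partial\Omega$. These are farther than $R$ from $\gamma'$, so that on $Z$ the string may be completed at a cost $ce^{-L}$.

Since only finitely many bonds are modified, $W-1$ is of trace class, and
\begin{equation}
N_A=\Tr P(W^\dagger AW-A).
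\label{NA}
\end{equation}
We compare this transported charge with the Kubo formula, in the spirit of Ref.~\cite{BDFL}. Define $q(\alpha)=\Tr P(W_\alpha^\dagger AW_\alpha-A)$, so that $q(0)=0$. Applying Eq.~(\ref{trace}) to $W^\dagger AW-W_1^\dagger AW_1$ gives $N_A\doteq q(1)$, where $\doteq$ denotes equality up to $cR^2e^{-L}$.

The generator $G=i(\partial_\alpha W_\alpha)W_\alpha^\dagger$ equals $\int dt\,f(t)\,U_\alpha\chi U_\alpha^\dagger$, where $U_\alpha$ propagates from $t$ to $\tau/2$. Thus $B=G-2\pi\chi$ vanishes for constant $\chi$, and $[G,A]=[B,A]$ is confined. Equations (\ref{alpha}) and (\ref{trace}) yield
\begin{align}
q'(\alpha)&=i\Tr\big(W_\alpha PW_\alpha^\dagger[B,A]\big)\nonumber\\
&\doteq i\Tr\big(P[B,A]\big)=i\Tr\big([A,P]B\big).
\end{align}
The last step rearranges an absolutely convergent sum over sites. Because $[A,P]=QAP-PAQ$, only the off-diagonal part $B^{\rm od}=PBQ+QBP=G^{\rm od}-2\pi\chi^{\rm od}$ contributes. The operator $[A,P]G^{\rm od}$ is confined, and $\|G^{\rm od}\|\le ce^{-L}$ by Eq.~(\ref{alpha}). We are left with
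\begin{equation}
q'(\alpha)\doteq-2\pi i\Tr\big(P\chi QAP-PAQ\chi P\big)=C.
\end{equation}
Integration over $\alpha$ proves Eq.~(\ref{quant}).

Finally, the quasiparticle count has mean $\Tr(\bar AD)=N_A-\Tr(A^{\rm od}D)$. By Wick's theorem, its variance is $\frac12\|[\bar A,P']\|_2^2=\frac12\|[\bar A,D]\|_2^2$, where the Hilbert-Schmidt norm obeys $\|\cdot\|_2\le\|\cdot\|_1$. Both $A^{\rm od}D$ and $[\bar A,D]$ are confined, and on $Z$ we may replace $D$ by $D_\infty$. The statement on the noise therefore follows from Eq.~(\ref{trace}).

\paragraph{Speed limit for flux insertion.}
How good is the ramp (\ref{pulse})? A useful test system is a pair of sites on opposite sides of the string, decoupled from the rest. In its eigenbasis,
\begin{equation}
H=\tfrac12\omega\sigma_z,\qquad\chi=\tfrac12(1+\sigma_z\cos\beta+\sigma_x\sin\beta).
\label{dimer}
\end{equation}
For all real $\beta$ and $|\omega|\ge\Delta$, its transition amplitude $a(\beta)$ obeys $|a(\beta)|\le\epsilon[\theta]$. For the linear ramp of Ref.~\cite{WUE}, Rabi's formula at $\beta=\pi/2$, evaluated at the first $\omega\ge\Delta$ where its sine has modulus one, gives $\epsilon\ge2\pi/(\Delta\tau+4\pi)$. To guarantee $\epsilon=10^{-3}$, the linear ramp thus needs $\Delta\tau>6000$, whereas $\Delta\tau=100$ suffices in Eq.~(\ref{upper}).

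More generally, fix $\Theta\ge2\pi$ and admit all absolutely continuous ramps with $\int|\dot\theta|\,dt\le\Theta$, which covers the monotonic case. The shortest duration that achieves accuracy $\epsilon$ satisfies
\begin{equation}
\frac2\pi-o(1)\le\frac{\Delta\,\tau_{\min}(\epsilon)}{\ln(1/\epsilon)\,\ln\ln(1/\epsilon)}\le\frac4\pi+o(1)
\label{limit}
\end{equation}
as $\epsilon\to0$. The upper bound is Eq.~(\ref{upper}). For the lower bound, set $\Delta=1$ and suppose that, for some fixed $0<\nu<1$ and arbitrarily large $L$, a ramp achieves
\begin{equation}
\epsilon[\theta]\le e^{-L},\qquad\tau\le(1-\nu)\tfrac2\pi L\ln L.
\label{assume}
\end{equation}
Let $g=e^{i\theta}$ and $F(\omega)=\int\dot g\,e^{i\omega t}dt$. We will show that $F$ is then small at all frequencies, and that this is incompatible with $g$ winding once around the origin.

We begin with frequencies above the gap. The amplitude $a(\beta)$ is entire, and its Dyson series is bounded by $e^{2\Theta}$ for $|\mathrm{Im}\,\beta|\le1$. By the three-lines theorem, $|a|\le ce^{-L}$ for $|\mathrm{Im}\,\beta|\le1/L$. First-order perturbation theory in $\beta$ gives $|a'(0)|=|F(\omega)|/2$ exactly. Cauchy's estimate therefore implies
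\begin{equation}
|F(\omega)|\le\delta\equiv cLe^{-L}\quad\text{for }|\omega|\ge1.
\label{high}
\end{equation}

Next, let $b-1$ be the part of $g-1$ with frequencies in $[-1,1]$. By Eq.~(\ref{high}), $\|b-g\|_{L^2}\le\delta$. The function $b$ is entire, and $b-1$ and its derivatives are bounded by $\tau e^{|y|}$ at $z=t+iy$. Put $b^*(z)=\overline{b(\bar z)}$. Since $|g|=1$, the function $bb^*-1$ has $L^2$ norm at most $(2+\tau)\delta$ on the real axis. Its frequencies lie in $[-2,2]$, so that
\begin{equation}
|b(z)b^*(z)-1|\le(2+\tau)\,\delta\,e^{2|y|}.
\end{equation}
For large $L$, this is below $1/2$ whenever $|y|\le h+1$, where $h=L/2-2\ln L$. In that strip $b$ has no zeros, and the upper bounds on $b$ and $b^*$ give $\big|\ln|b|\big|\le L$. The gradient estimate for the harmonic function $\ln|b|$ now shows that $u=b'/b$ obeys $|u|\le2L$ for $|y|\le h$.

On the two real half-lines $|t|\ge\tau/2$ we have $g=1$, so that $b-1$ has $L^2$ norm at most $\delta$ there. The Gagliardo-Nirenberg inequality $\|b'\|_\infty\le c\|b-1\|_{L^2}^{2/5}\|b''\|_\infty^{3/5}$ then gives $|u|\le e^{-L/3}$ on these half-lines.

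This smallness propagates into the ramp. Slit the strip $|y|<h$ along one of the half-lines, and consider a real point at distance $x$ from the tip. Its harmonic measure of the slit is
\begin{equation}
\mu=\tfrac2\pi\arcsin e^{-\pi x/2h}.
\end{equation}
This follows from the conformal map $z\mapsto(e^{\pi z/h}-1)^{1/2}$, which takes the strip slit along $z\le0$ to the right half-plane, and the slit to $[-i,i]$. Every time during the ramp lies within $\tau/2$ of one of the tips, so that Eq.~(\ref{assume}) implies $L\mu/3\ge L^{\nu/2}$ for large $L$. The two-constants theorem \cite{Ransford} yields
\begin{equation}
|u(t)|\le(2L)^{1-\mu}e^{-L\mu/3}\le2L\exp(-L^{\nu/2}).
\end{equation}
Thus $b'=ub$ vanishes faster than any power of $1/L$, uniformly on the real axis. Since $|b-1|\le\delta$ somewhere in $[\tau/2,\tau/2+1]$, the same holds for $b-1$ during the ramp. For $|\omega|\le1$ we conclude that
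\begin{equation}
|F(\omega)|\le\int|g-1|\,dt\le\tau\max_{|t|\le\tau/2}|b-1|+\sqrt\tau\,\delta\to0.
\end{equation}
Together with Eq.~(\ref{high}), this shows that $F_{\max}=\sup_\omega|F(\omega)|$ tends to zero.

It remains to use the winding, for which we adapt an averaging argument of Brezis and Nirenberg \cite{BN}. Let $g_\xi(t)$ be the mean of $g$ over $[t,t+\xi]$. Plancherel's theorem gives $\int|g(t+x)-g(t)|^2dt\le F_{\max}^2|x|$, and hence
\begin{equation}
1-|g_\xi(t)|^2=\iint_{[t,t+\xi]^2}\!\frac{|g(t_1)-g(t_2)|^2}{2\xi^2}\,dt_1dt_2\le\frac{F_{\max}^2}{2}.
\end{equation}
If $F_{\max}<\sqrt2$, the function $g_\xi$ never vanishes. As $\xi$ runs from $0$ to $\infty$, it then deforms $g$ continuously into the constant $1$ without crossing the origin. This contradicts the insertion of a flux quantum and proves Eq.~(\ref{limit}).

\paragraph{Absence of exact shortcuts.}
The bound (\ref{limit}) concerns the worst case. One might hope to evade it for a known Hamiltonian by adding further controls. Let $H$ therefore be the Harper-Hofstadter Hamiltonian at a rational flux $\phi/2\pi$, with the Fermi level in a gap between two bands. We admit any protocol of duration $\tau$ that modifies finitely many sites and bonds inside the strip $|m|\le w$. On-site potentials may have any strength and frequency. Nearest-neighbor tunneling may take any complex value of modulus at most $J'$, with $J'\ge J$. Let $A$ be the half-plane $n>0$. We will show that
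\begin{equation}
|N_A|\ge\tfrac12\quad\Longrightarrow\quad\max_\ell\rho_\ell\ge e^{-c(1+w+J'\tau)}.
\label{nogo}
\end{equation}
The maximum runs only over sites within distance $c(1+w+J'\tau)$ of the origin, and $c$ depends only on $\phi$. The charge thus leaves excitations wherever it passes, however distant the ends of the path are.

The reason is that a state restricted to a strip always overlaps both occupied and empty bands, a lattice counterpart of the Reeh-Schlieder property \cite{RS}. Let $X$ project onto $|m|\le2r$, with integer $r\ge1$. There is a constant $\lambda$ such that
\begin{equation}
\|P\psi\|,\ \|Q\psi\|\ge e^{-\lambda r}\|\psi\|\quad\text{if }\psi=X\psi.
\label{overlap}
\end{equation}
To see this, use the Landau gauge, in which $H$ decomposes into periodic chains $H_k$ with tunneling $-J$ and potential $-2J\cos(k+\phi m)$. By the three-term recurrence, each component of $\psi$ has the form $p_0(H_k)|0\rangle+p_1(H_k)|1\rangle$, with polynomials of degree at most $2r$.

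Inside a band there are two independent Bloch waves, each determined by its values at $m=0,1$. The $2\times2$ matrix $\langle i|\delta(E-H_k)|j\rangle$, $i,j\in\{0,1\}$, is therefore positive definite there, and it is continuous in $E$ and $k$. By compactness in $k$, every chain has an interval of fixed length in an occupied band on which this matrix has a fixed positive lower bound. The occupied weight is thus at least a constant times the mean of $|p_0|^2+|p_1|^2$ over that interval. The norm of the component, on the other hand, is at most $\max|p_0|+\max|p_1|$, taken over $[-4J,4J]$. An expansion in Legendre polynomials bounds these maxima by $e^{cr}$ times the root mean square on the interval. Integrating over $k$, and repeating the argument for an empty band, proves Eq.~(\ref{overlap}).

On the strip, the spectrum of $XPX$ hence lies in $[e^{-2\lambda r},1-e^{-2\lambda r}]$. Since $XP(1-X)PX=XPX-(XPX)^2$, we obtain
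\begin{equation}
\|X\psi\|\le\sqrt2\,e^{\lambda r}\|(1-X)PX\psi\|
\label{leak}
\end{equation}
for every $\psi$.

Now write $K=W-1$, and regard $W=Ue^{iH\tau}$ as one evolution of duration $2\tau$. Its expansion in the tunneling, kept to orders below $j$, approximates $K$ within $\eta_j=(8J'\tau)^j/j!$. The approximation has range less than $j$. It is supported in $|m|<w+j$, because forward and backward evolution cancel order by order away from the controls. We choose $r=\lceil c_1(1+w+J'\tau)\rceil$, with $c_1\ge1$ so large that $\eta_j\le e^{-(\lambda+1)j}$ for all $j\ge r$.

Let $\rho$ be the maximum of $\rho_\ell$ over the box $|m|,|n|\le3r$. For a site in the smaller box $|m|,|n|\le2r$, we have $\|DW|\ell\rangle\|\le cr\sqrt\rho+\eta_r$. We also have $\|(1-X)K\|\le\eta_r$, and Eq.~(\ref{D}) gives the identity $PK=KP-DW$. Inserting $\psi=K|\ell\rangle$ in Eq.~(\ref{leak}) therefore yields
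\begin{equation}
\|K|\ell\rangle\|\le cr\,e^{\lambda r}(\sqrt\rho+\eta_r).
\label{K}
\end{equation}
By Eq.~(\ref{NA}), $|N_A|\le\sum_\ell\|[A,K]|\ell\rangle\|$. Inside the smaller box, each term is bounded by Eq.~(\ref{K}). A site with $\max(|m|,|n|)=j>2r$ is far from either the controls or the cut, and contributes at most $\eta_{j-r}$. Altogether,
\begin{equation}
|N_A|\le cr^3\big(e^{\lambda r}\sqrt\rho+e^{-r}\big).
\end{equation}
For large enough $c_1$, the second contribution is below $1/4$, and Eq.~(\ref{nogo}) follows. The proof uses the undriven bulk beside the strip, which the one-dimensional shortcuts of Refs.~\cite{Malikis,Chiel} do not have.

These bounds also fix the cost of distance. If at least half a particle crosses each of $d$ consecutive cuts, then Eq.~(\ref{nogo}), applied to disjoint boxes, gives at least $d\,e^{-c(1+w+J'\tau)}$ excitations. At fixed $w$ and $J'$, keeping this number bounded requires a time of order $\ln d$ or longer. Conversely, summing Eq.~(\ref{clean}) and the exponential tails away from $\gamma$ shows that our ramp leaves at most $c\,dR^2e^{-2L}$ excitations outside the end zones. With $L=\ln d$ this tends to zero, in a time of order $\ln d\,\ln\ln d$.

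\paragraph{Conclusion and outlook.}
We have shown that an optical solenoid driven by a double-exponential pulse pumps a sharply quantized charge along a tailored path, and leaves the insulator along the path almost undisturbed. Compared with a linear ramp, the time needed to guarantee accuracy $\epsilon$ drops from at least order $1/\epsilon$ to order $\ln(1/\epsilon)\ln\ln(1/\epsilon)$. This is optimal within a factor of two for ramps of bounded variation designed from the gap. For general controls in a strip of the Harper-Hofstadter model, it is optimal up to a constant and the double logarithm.

Our derivation assumes noninteracting fermions and, for the upper bounds, the ideal solenoid Hamiltonian, without the finite-frequency corrections of a particular Floquet scheme. It applies to paths longer than the light cone. We have not optimized $v$ and $c$, so that Eq.~(\ref{quant}) makes no quantitative prediction for the short path simulated in Ref.~\cite{WUE}. In the end zones we control the net charge, but not additional neutral excitations. It remains open to close the factor of two in Eq.~(\ref{limit}), to decide whether the double logarithm persists for a fixed Hamiltonian, and to extend these error bounds to fractional Chern insulators.

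\end{document}
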